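\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the stability of normal bundles of Brill--Noether curves in \(\mathbb{P}^4\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun, Jovinelly and Larson showed that, with exactly five exceptions, the general Brill--Noether curve of genus $g \geq 2$ and degree $d$ in $\PP^4$ has stable normal bundle. We give a shorter proof of their full statement, in every characteristic. It rests on one inequality for a union of two smooth curves, applied mainly when one of the two is a conic, an elliptic quartic, or a canonical curve of genus $5$. It uses neither interpolation nor the corresponding theorem in $\PP^3$.
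\end{abstract}

\maketitle

\section{Introduction}

For curves of genus $g$ and degree $d$ in $\PP^4$, the Brill--Noether number is $\rho(g,d) = 5d - 4g - 20$. When it is nonnegative, exactly one component of the Hilbert scheme dominates $M_g$ and has a smooth nondegenerate curve as its general member. Moreover, this general member $C$ satisfies
\begin{equation}\label{eq:petri}
H^1(T_{\PP^4}|_C) = 0.
\end{equation}
See \cite{GH, FL, Gi, EH}, and \cite{We, JP, LLV} for positive characteristic. We call the members of this component \defi{BN-curves of type $(g,d)$}. The ground field is algebraically closed, with no restriction on its characteristic.

The normal bundle $N_C$ of a smooth curve of type $(g,d)$ has rank $3$ and degree $5d+2g-2$. We measure its stability by an integer. For a bundle $E$ of rank $3$ on a smooth curve, and a subbundle $F$ of rank $r \in \{1,2\}$, put
\[ s(F) = r \deg E - 3 \deg F \qquad \text{and} \qquad \sigma(E) = \min_F s(F). \]
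Then $E$ is \defi{stable} if $\sigma(E) > 0$ and \defi{semistable} if $\sigma(E) \geq 0$. The two notions agree when $3 \nmid \deg E$. Write $\sigma(g,d)$ for the value of $\sigma(N_C)$ at a general BN-curve. Since Quot schemes are proper, $\sigma(g,d) \geq \sigma(N_C)$ for every smooth BN-curve $C$ of type $(g,d)$.

Coskun, Larson and Vogt \cite{CLV22} determined when the general BN-curve in $\PP^3$ has stable normal bundle. Coskun and Smith \cite{CS} then showed that, in each $\PP^n$, stability fails for only finitely many types with $g \geq 2$. Further semistability results for nonspecial curves in characteristic zero appear in \cite{Liu}. The complete answer in $\PP^4$ is due to Coskun, Jovinelly and Larson, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{CJL}}]\label{thm:main}
Let $g \geq 2$ and $\rho(g,d) \geq 0$, and let $C \subset \PP^4$ be a general BN-curve of type $(g,d)$. Then $N_C$ is unstable for the types $(2,6)$, $(6,9)$ and $(7,10)$, strictly semistable for the types $(3,7)$ and $(5,8)$, and stable for every other type.
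\end{theorem}

\begin{remark}
The proof in \cite{CJL} uses the interpolation theorems of \cite{LV21, LV22} and the main theorem of \cite{CLV22} to reduce to $24$ cases. These are then treated through a study of iterated elementary modifications and their Harder--Narasimhan filtrations. The proof below needs none of these tools. Its inputs are the facts in the first paragraph and textbook material. We do not reprove the second theorem of \cite{CJL}, on interpolation for $N_C(-1)$.
\end{remark}

\begin{remark}\label{rem:flexible}
Call a connected nodal curve $C \subset \PP^4$ \defi{flexible} if it satisfies \eqref{eq:petri}. By the Euler sequence, curves with $H^1(\OO_C(1)) = 0$ are flexible, and so are canonical curves of genus $5$. The embedding of a flexible curve extends along every deformation of the abstract curve. Hence a flexible nondegenerate curve is a BN-curve.
\end{remark}

\subsection{The strictly semistable and unstable cases}\label{sec:exceptions}
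We first dispose of the five exceptions, following the geometry described in \cite[\S 1.1]{CJL}. Recall that $N_C^\vee(1) \subset H^0(\OO_{\PP^4}(1)) \otimes \OO_C$ is the bundle of linear forms vanishing on the tangent line. A quadric $Q$ containing a nondegenerate curve $C$ gives a map $dQ \colon N_C \to \OO_C(2)$, which is nonzero because the singular locus of $Q$ lies in a hyperplane.

\subsubsection{The cases $(g,d) = (5,8)$, $(6,9)$ and $(7,10)$}
Here $h^0(\OO_C(2)) = 2d+1-g < 15$, so $C$ lies on a quadric $Q$. The kernel of $dQ$ gives $\sigma(g,d) \leq d - 2g + 2$, and this bound is $0$, $-1$ and $-2$ respectively. A smooth complete intersection of three quadrics is a canonical curve of genus $5$ with normal bundle $\OO(2)^{\oplus 3}$. Thus $\sigma(5,8) = 0$.

\subsubsection{The case $(g,d) = (3,7)$}\label{sec:37}
For general $C$, the degree $3$ line bundle $K_C^{-1}(1)$ has a section vanishing at three distinct points. These points span a line, which is not tangent to $C$ because $K_C$ has no base points. The curve lies on at least three independent quadrics, and all of them contain this line. At one of the three points, say $z$, their differentials therefore lie in a two-dimensional space. So some quadric containing $C$ is singular at $z$. It gives a nonzero map $N_C \to \OO_C(2)(-z)$, whence $\sigma(3,7) \leq 0$.

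For the reverse inequality, one example suffices. Let $Q_1, Q_2, Q_3$ be general quadrics through the line $\ell = V(x_1,x_2,x_3)$. They cut divisors of class $(1,1)$ on $\operatorname{Bl}_\ell \PP^4 \subset \PP^4 \times \PP^2$, whose intersection is a smooth connected curve $X$ of bidegree $(7,4)$. The fibers of $X$ over either factor are linear spaces, hence empty or reduced points. So $X$ embeds in $\PP^4$ with degree $7$, and in $\PP^2$ as a quartic. In particular, it has genus $3$ and is not hyperelliptic.

Modulo $(x_1,x_2,x_3)^2$, the $Q_i$ are given by a general $3 \times 3$ matrix of linear forms on $\ell$. After diagonalizing this matrix we have $Q_i \equiv m_i x_i$, where the $m_i$ vanish at distinct points $z_i \in \ell$. Then $z_i \in X$, and $Q_i$ is singular at $z_i$. The resulting map
\begin{equation}\label{eq:37}
(dQ_1, dQ_2, dQ_3) \colon N_X \to \OO_X(2)(-z_1) \oplus \OO_X(2)(-z_2) \oplus \OO_X(2)(-z_3)
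\end{equation}
is an isomorphism away from $\ell$. Both sides have degree $39$, so it is an isomorphism. Since $N_X$ has no quotient $\OO_X(1)$, the curve $X$ is nondegenerate. It is thus a BN-curve, and $\sigma(3,7) = 0$.

\subsubsection{The case $(g,d) = (2,6)$}\label{sec:26}
For general $C$ we have $\OO_C(1) \not\cong K_C^{3}$, so the pushforward of $\OO_C(1)$ under the hyperelliptic map is $\OO_{\PP^1}(1) \oplus \OO_{\PP^1}(2)$. Hence $C$ lies on a smooth cubic scroll $S$. It has degree $6$ and meets each ruling $f$ twice, so its class is $\OO_S(2)$. The hyperplane that cuts out the directrix plus $2f$ is tangent to $S$ along $f$. As $f$ varies, these hyperplanes form a subbundle $\OO_S(-2f) \subset N_S^\vee(1)$, and so $N_S|_C$ surjects onto $K_C^2(1)$. Since $\det N_C = K_C(5)$, we obtain a filtration of $N_C$ with successive quotients
\begin{equation}\label{eq:26}
N_{C/S} \cong \OO_C(2), \qquad K_C^{-1}(2), \qquad K_C^{2}(1),
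\end{equation}
of degrees $12$, $10$ and $10$. Thus $s(N_{C/S}) = -4$, and every other subbundle has $s \geq -2$. In particular, $\sigma(2,6) = -4$.

\subsection*{Overview of the proof}
Each step specializes $C$ to a union $X \cup Y$ of two smooth curves. A subbundle of $N_C$ leaves behind subbundles $F_X \subset N_X$ and $F_Y \subset N_Y$. In Section~\ref{sec:prelim} we bound its degree by $\deg F_X + \deg F_Y$ plus a contribution from each node. That contribution is positive only if $F_X$ contains the tangent direction of $Y$ and $F_Y$ contains the tangent direction of $X$.

The main idea is to take for $Y$ an intersection of $m$ quadrics in $\PP^{m+1}$, attached at $2m$ points, where $m = 1$, $2$ or $3$. The normal bundle of such a curve splits, so $F_Y$ is easy to bound. The curve also has enough parameters for its tangent directions at the nodes to be general, so $F_X$ is bounded by a dimension count.

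In Section~\ref{sec:reduction}, conics take us from $(g,d)$ to $(g+1,d+2)$, and canonical curves take us from $(g,d)$ to $(g+10,d+8)$. This leaves eight cases. Four of them follow from one statement about elliptic quartics, proved in Section~\ref{sec:hyperplane}. Section~\ref{sec:final} treats the other four by the same inequality.

\subsection*{Acknowledgment of earlier ideas}
Proposition~\ref{prop:gluing} is a coarse form of the adjusted slope of \cite{CLV22}, combined with the description of the normal bundle at a node due to Hartshorne and Hirschowitz \cite{HH}. A $2$-secant conic is used in \cite{CJL} for the single type $(2,8)$. Curves in hyperplanes are attached in \cite{LV21, CJL}, and elliptic curves in \cite{CS}. The rigidity argument that ends the proof of Proposition~\ref{prop:conic} is familiar from the theory of maximal subbundles; see Mukai and Sakai \cite{MS}. Lemma~\ref{lem:genus1} is contained in \cite{CS}, and we prove it by the translation argument of \cite{CLV23, CS}.

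\section{Preliminaries}\label{sec:prelim}

We identify subspaces of $T_p\PP^4$ with linear spaces through $p$, and write $\langle \cdots \rangle$ for linear spans. Two facts about a smooth nondegenerate curve $X \subset \PP^4$ will be used without comment.

First, two general tangent lines of $X$ are skew. Otherwise all tangent lines would be coplanar or concurrent, and the only smooth curves with concurrent tangent lines are lines and, in characteristic $2$, conics \cite[Theorem IV.3.9]{Ha}. Second, the hyperplane spanned by four general points of $X$ is transverse to $X$ at those points. Indeed, a tangent line and three general points span $\PP^4$.

\subsection{Subbundles Containing General Lines}

\begin{lemma}\label{lem:count}
Let $E$ be a bundle of rank $3$ on a smooth curve $X$. Choose general lines in the fibers of $E$ over $j \geq 1$ distinct points. Let $F \subset E$ be a subbundle of rank $r$ containing these lines, and put $n = (3-r)j$.
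\begin{enumerate}
\item We have $s(F) \geq \min\{n-2,\ (3n-3+\sigma(E))/2\}$.
\item If $E$ is semistable, $X$ has positive genus, and $n \geq 3$, then $s(F) \geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s = s(F)$. We may assume $s < n$, so that only finitely many components of the Quot scheme are involved. Lying in a given subbundle imposes $n$ conditions on the lines. As the lines are general, $F$ belongs to a component of dimension at least $n$. The tangent space at $F$ is $H^0(T)$, where $T = F^\vee \otimes E/F$ has rank $2$ and degree $s$. Therefore $h^0(T) \geq n$.

Let $A \subset T$ be a line subbundle of maximal degree $a$. Then $a \geq 0$ and
\[ n \leq h^0(A) + h^0(T/A). \]
If $r = 1$, the preimage $G \subset E$ of $A \otimes F \subset E/F$ has $s(G) = 2s - 3a$. Hence
\[ 3a \leq 2s - \sigma(E). \]
The same holds for $r = 2$, because replacing $F \subset E$ by its annihilator in $E^\vee$ changes none of $s$, $\sigma$ and $T$.

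If $\deg T/A \geq 0$, then $n \leq (a+1) + (s-a+1) = s+2$. Otherwise $n \leq a+1$. This proves (1).

In case (2), some nonzero section of $T$ vanishes at a point, so $1 \leq a \leq 2s/3$. Thus $A$ and $T/A$ both have positive degree. In positive genus, such a line bundle has $h^0$ at most its degree, so $n \leq s$.
\end{proof}

\subsection{Reducible Brill--Noether Curves}

Let $X, Y \subset \PP^4$ be smooth flexible curves, at least one of them nondegenerate. Suppose they meet exactly in a set $\Gamma$ of $k$ points in linear general position, where $1 \leq k \leq 6$, and have distinct tangent lines at each of these points. We then call $D = X \cup Y$ an \defi{admissible union}. It is a nodal curve of type $(g_X + g_Y + k - 1,\ d_X + d_Y)$.

\begin{definition}
A \defi{pair of rank $r$} on $D$ consists of subbundles $F_X \subset N_X$ and $F_Y \subset N_Y$, both of rank $r \in \{1,2\}$. We abbreviate $s_X = s(F_X)$ and $s_Y = s(F_Y)$. For $p \in \Gamma$, let $\Pi_X(p)$ and $\Pi_Y(p)$ be the preimages of $F_X|_p$ and $F_Y|_p$ in $T_p\PP^4$. They have dimension $r+1$. The node $p$ is \defi{active} if both contain the plane $T_pD = T_pX + T_pY$. Set $\epsilon_p = 1$ if $p$ is active and $\epsilon_p = 0$ if not, and define
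\[ w_p = \dim\big(\Pi_X(p) \cap \Pi_Y(p)\big) - r + \epsilon_p, \qquad \Sigma = s_X + s_Y + 2rk - 3\sum_{p \in \Gamma} w_p. \]
\end{definition}

At an inactive node we have $\Pi_X(p) \neq \Pi_Y(p)$, so $w_p \leq 0$. At an active node we have $w_p \leq 2$, with equality only if $\Pi_X(p) = \Pi_Y(p)$. The letter $j$ will always denote the number of active nodes of a pair, so that
\begin{equation}\label{eq:crude}
\Sigma \geq s_X + s_Y + 2rk - 6j.
\end{equation}

\begin{proposition}\label{prop:gluing}
An admissible union $D$ is a BN-curve. If its type is $(g,d)$, then $\sigma(g,d)$ is at least the minimum of $\Sigma$ over all pairs on $D$.
\end{proposition}

\begin{proof}
Vector fields on $\PP^4$ take arbitrary values at up to six points in linear general position. So the sequence
\[ 0 \to T_{\PP^4}|_D \to T_{\PP^4}|_X \oplus T_{\PP^4}|_Y \to T_{\PP^4}|_\Gamma \to 0 \]
shows that $D$ is flexible. It is therefore a BN-curve by Remark~\ref{rem:flexible}.

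Choose a family of BN-curves over a smooth curve $B$, with special fiber $D$ and smooth geometric generic fiber $C$. Let $F \subset N_C$ be a subbundle of rank $r$. It suffices to find a pair with $s(F) \geq \Sigma$.

After a finite base change, $F$ extends to a subsheaf of the relative normal bundle with $B$-flat quotient. Its special fiber is a subsheaf $\FF \subset N_D$ with $\chi(\FF) = \chi(F)$. By flatness, the quotient is free at the generic points of $X$ and $Y$, so $\FF$ has rank $r$ on both. Let $F_X \subset N_X$ and $F_Y \subset N_Y$ be the subbundles that agree generically with $\FF$.

Choose formal coordinates at $p \in \Gamma$ in which $D = V(xy,u_1,u_2)$, with $X$ the $x$-axis and $Y$ the $y$-axis. A local section of $N_D$ is a triple $(a,b_1,b_2)$ of functions on $D$, namely its values on the three equations. Away from $p$, it is the normal vector field
\[ \frac{a}{x}\partial_y + b_1\partial_{u_1} + b_2\partial_{u_2} \ \text{ on } X, \qquad \frac{a}{y}\partial_x + b_1\partial_{u_1} + b_2\partial_{u_2} \ \text{ on } Y. \]
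If some section of $\FF$ has $a(p) \neq 0$, then multiplying it by $x$ and by $y$ shows that $p$ is active. Hence the subsheaf $\FF' \subset \FF$ on which $a(p) = 0$ at every node has colength at most $\sum \epsilon_p$.

A section of $\FF'$ gives regular sections of $F_X$ and $F_Y$ with the same image in $T_p\PP^4/T_pD$. So $\FF'$ is a subsheaf of finite colength in the kernel of the difference map
\[ F_X \oplus F_Y \to \bigoplus_{p \in \Gamma} T_p\PP^4/T_pD. \]
The rank of this map at $p$ is $\dim(\Pi_X(p) + \Pi_Y(p)) - 2 = 2r - \dim(\Pi_X(p) \cap \Pi_Y(p))$. Altogether,
\[ \chi(F) \leq \chi(F_X) + \chi(F_Y) + \sum_{p \in \Gamma} (w_p - r). \]
Since $\chi(\OO_C) = \chi(\OO_X) + \chi(\OO_Y) - k$, this says that $\deg F \leq \deg F_X + \deg F_Y + \sum w_p$. Finally $\deg N_C = \deg N_X + \deg N_Y + 2k$, and so $s(F) \geq \Sigma$.
\end{proof}

\subsection{Complete Intersections of Quadrics}

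\begin{lemma}\label{lem:ci}
Let $m \in \{2,3\}$, and let $\Gamma \subset \PP^{m+1}$ consist of at most $2m$ points in linear general position. The intersection $Y$ of $m$ general quadrics through $\Gamma$ is a smooth curve, and its tangent directions along $\Gamma$ form a general point of $\prod_{p \in \Gamma} \PP(T_p\PP^{m+1})$. It meets any given closed set of dimension at most $1$ only in points of $\Gamma$.
\end{lemma}

\begin{proof}
The last assertion holds because $\Gamma$ is cut out by quadrics. For the others, we may add points until there are $2m$. All such sets are projectively equivalent, so we may take $\Gamma$ to be a general subset of a smooth complete intersection $Y_0$. Its genus $\gamma$ is $1$ or $5$.

Since $2m \geq \gamma$ and multiplication by $2$ is surjective on the Jacobian, $\OO_{Y_0}(2)(-2\Gamma)$ is a general line bundle. Its degree is $\gamma - 1$, so it has no $H^1$. As $Y_0$ is projectively normal, the scheme $2\Gamma \subset Y_0$ imposes independent conditions on quadrics. When the tangent directions along $\Gamma$ vary near those of $Y_0$, the quadrics containing them therefore form a vector bundle. Thus the equations of $Y_0$ can be deformed along with the directions.
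\end{proof}

\subsection{Curves of Genus Zero and One}

\begin{lemma}\label{lem:genus0}
Let $X \subset \PP^n$ be a smooth nondegenerate curve of degree $d$. Every quotient line bundle of $N_X$ has degree greater than $d$, and degree at least $d+2$ if $X$ is rational. In particular, a twisted cubic in $\PP^3$ has normal bundle $\OO_{\PP^1}(5)^{\oplus 2}$, and we have $\sigma(0,4) = 0$ and $\sigma(0,5) \geq -4$.
\end{lemma}

\begin{proof}
A quotient of degree $d+c$ gives a subbundle of $N_X^\vee(1)$ of degree $-c$. This is a family of linear forms $h_t$, of degree $c$ in $t \in X$, with $h_t$ vanishing on the tangent line at $t$. The family is not constant because $X$ is nondegenerate, so $c > 0$. If $X \cong \PP^1$, then $h_t(u)$ is a nonzero form of bidegree $(c,d)$ in $(t,u)$, divisible by $(t-u)^2$. So $c \geq 2$. The last assertions follow because the three bundles have degrees $10$, $18$ and $23$.
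\end{proof}

\begin{lemma}[{cf.\ \cite[Theorem 3.1 and Proposition 3.3]{CS}}]\label{lem:genus1}
For each $d \geq 5$, there is a smooth nondegenerate curve of type $(1,d)$ in $\PP^4$ whose normal bundle is semistable and has only finitely many subbundles with $s = 0$.
\end{lemma}

\begin{proof}
Fix an elliptic curve $X$, ordinary if the characteristic is positive, so that it has points of every order. Let $n \in \{3,4\}$, and let $L$ be a line bundle of degree $d \geq n+1$. Embed $X$ in $\PP^n$ by the geometric generic point of $\mathbb{G} = \operatorname{Gr}(n+1, H^0(L))$. The normal bundle $N$ has degree $(n+1)d$.

Let $M$ be the determinant of the maximal destabilizing subbundle if $N$ is unstable, or the repeated Jordan--H\"older factor if $N$ is semistable and has one. We claim that $d \mid \deg M$. Being unique, the class of $M$ is defined over a finite purely inseparable extension of the function field of $\mathbb{G}$. Such a field is unirational, so this class is constant. Translation by a point of order $d$ preserves $L$ and acts on $\mathbb{G}$, so it also preserves $M$. The claim follows.

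If $N$ is unstable and its maximal destabilizing subbundle has corank $1$, the quotient has degree less than $2d$ and divisible by $d$. This contradicts Lemma~\ref{lem:genus0}. In particular, $N$ is semistable for $n=3$.

For $n = 4$, the only other way to be unstable is to have a line subbundle of degree at least $2d$. Projection from a point $z \in X$ embeds $X$ as a curve $\overline{X} \subset \PP^3$ by a general subspace of $H^0(L(-z))$. It induces a surjection $N \to N_{\overline{X}}(z)$. The target is semistable of slope $2d-1$, and the kernel has degree $d+2$. So there is no such subbundle, and $N$ is semistable.

A repeated Jordan--H\"older factor would be a line bundle of degree $5d/3$, which $d$ does not divide. Hence the factors are distinct, and a subbundle with $s=0$ is determined by which of them it contains. These properties are constructible, so they hold at a general point of $\mathbb{G}$.
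\end{proof}

\section{Reduction to Finitely Many Cases}\label{sec:reduction}

\subsection{Attaching Conics}

Let $Y$ be a smooth conic in a plane $\Delta \subset \PP^4$, and put $P = N_{Y/\Delta}$. Then $P \cong \OO_{\PP^1}(4)$ and $N_Y/P \cong \OO_{\PP^1}(2)^{\oplus 2}$. The line subbundles of $N_Y/P$ of maximal degree $2$ correspond to the hyperplanes containing $\Delta$. Projecting a subbundle $F_Y \subset N_Y$ to $N_Y/P$ gives the following bounds:
\begin{equation}\label{eq:conic}
\begin{array}{c|c|c|c|c}
 & F_Y = P & r = 1,\ F_Y \neq P & r = 2,\ F_Y \supset P & r = 2,\ F_Y \not\supset P \\ \hline
s_Y \geq & -4 & 2 & -2 & 4
\end{array}
\end{equation}
The two middle bounds improve by $3$ unless $F_Y$ lies in $N_{Y/h}$ for a hyperplane $h \supset \Delta$.

\begin{proposition}\label{prop:conic}
Let $X \subset \PP^4$ be a smooth nondegenerate flexible curve of type $(g,d)$ with $g \geq 1$. Suppose that $N_X$ is semistable and has only finitely many subbundles with $s = 0$. Then $\sigma(g+1,d+2) > 0$.
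\end{proposition}

\begin{proof}
Choose $p, q \in X$ general. Their tangent lines are skew. Since $X$ is nondegenerate,
\begin{equation}\label{eq:critical}
q \notin \Pi_X(p) \quad \text{and} \quad p \notin \Pi_X(q) \qquad \text{for every } F_X \subset N_X \text{ with } s_X = 0.
\end{equation}
Next choose $z \in \PP^4$ general, and set $\Delta = \langle p,q,z \rangle$. Let $Y \subset \Delta$ be a general conic tangent to $\overline{pz}$ at $p$ and to $\overline{qz}$ at $q$. Then $X \cup Y$ is admissible with $k = 2$, and it has the following properties.
\begin{enumerate}
\item[(i)] The directions of $Y$ form a general pair of lines in $N_X|_p$ and $N_X|_q$. Indeed, general planes through $T_pX$ and $T_qX$ meet at a point off both tangent lines, which can serve as $z$.
\item[(ii)] The hyperplanes $h_p = \langle \Delta, T_pX \rangle$ and $h_q = \langle \Delta, T_qX \rangle$ form a general pair subject to $h_p \supset \langle T_pX, q \rangle$ and $h_q \supset \langle T_qX, p \rangle$. Indeed, a general such pair meets in a plane through $p$ and $q$ containing neither tangent line, which can serve as $\Delta$. In particular, $h_p \neq h_q$.
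\end{enumerate}
Suppose that some pair has $\Sigma \leq 0$.

If $F_Y = P$, then no node is active, and $\Sigma = s_X - 3(w_p + w_q)$. So $s_X = 0$ and $w_p = 0$. But then, by \eqref{eq:critical} and the generality of $z$, the planes $\Pi_X(p)$ and $\Pi_Y(p) = \Delta$ are transverse. This means $w_p = -1$, a contradiction.

So $F_Y \neq P$, and \eqref{eq:crude} and \eqref{eq:conic} give $\Sigma \geq s_X + 6 - 6j$. By (i), we have $s_X \geq 1$ as soon as $j \geq 1$. Hence $j = 2$. Because $h_p \neq h_q$, the bundle $F_Y$ now lies in no $N_{Y/h}$, and the improved bounds give
\[ \Sigma \geq s_X + 9 - 3(w_p + w_q). \]
Thus $w_p = w_q = 2$ and $1 \leq s_X \leq 3$. By (i) and Lemma~\ref{lem:count}(2), this is impossible for $r = 1$. So $r = 2$ and $\Sigma = s_X + s_Y - 4$. It follows that $s_Y \leq 3$, and therefore $F_Y \supset P$. We conclude that
\[ \Pi_X(p) = \Pi_Y(p) = h_p \qquad \text{and} \qquad \Pi_X(q) = \Pi_Y(q) = h_q. \]

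If this happened for general $z$, then by (ii) it would happen for one $h_p$ and infinitely many $h_q$. The annihilators of the corresponding bundles $F_X$ are infinitely many line subbundles $M \subset N_X^\vee$. They have $1 \leq s(M) \leq 3$, and hence a common degree. Consider the Quot scheme of invertible subsheaves of $N_X^\vee$ of this degree. Inside it, take the closed set where the image of $M|_p$ annihilates $h_p$ and the image of $M|_q$ annihilates the direction toward $p$. This set is infinite, so it receives a nonconstant map from a smooth complete curve $B$.

Every member $M$ of the family over $B$ is a subbundle. Otherwise its saturation has $s \leq 0$, so it has $s = 0$, and $M \to N_X^\vee$ vanishes at exactly one point. This map is then nonzero at $p$ or at $q$, and the annihilator of $M$ violates \eqref{eq:critical}.

For each $x \in X$ we therefore get a morphism $B \to \PP(N_X^\vee|_x)$, whose degree does not depend on $x$. It is constant for $x = p$, hence for every $x$. So the family is constant, a contradiction. Thus every pair has $\Sigma > 0$, and Proposition~\ref{prop:gluing} applies.
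\end{proof}

\subsection{Attaching Canonical Curves}

\begin{lemma}\label{lem:canonical}
Let $\Gamma$ consist either of six general points on a smooth nondegenerate flexible curve $X \subset \PP^4$, or of four points on a twisted cubic $X \subset \PP^4$. Let $Y$ be cut out by a general three-dimensional space $U$ of quadrics through $\Gamma$. Then $X \cup Y$ is admissible, and every pair satisfies
\[ s_Y \geq 0, \qquad s_Y \geq 12 \ \text{ if } j > r, \qquad s_Y \geq 18 \ \text{ if } r = 1 \text{ and } j \geq 3. \]
\end{lemma}

\begin{proof}
For $p_i \in \Gamma$, differentiation along $X$ at $p_i$ defines a functional $\lambda_i$ on the quadrics through $\Gamma$. Any three of these are independent. In the first case, the quadric $\langle p_1,p_2,p_3,p_4 \rangle \cup \langle p_2,p_3,p_5,p_6 \rangle$ is killed by $\lambda_2$ and $\lambda_3$ but not by $\lambda_1$, and the indices can be permuted. In the second case, the quadrics through $\Gamma$ cut out, residually to $\Gamma$, the complete series $|\OO_{\PP^1}(2)|$.

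Since $U$ is general, any three of the $\lambda_i$ remain independent in $U^\vee$. Under the isomorphism $N_Y \cong U^\vee \otimes \OO_Y(2)$, the direction of $X$ at $p_i$ is $\lambda_i$. In particular it is nonzero, so the union is admissible by Lemma~\ref{lem:ci}.

The subbundle $F_Y$ corresponds to a map $\varphi \colon Y \to \operatorname{Gr}(r,U^\vee) \cong \PP^2$, and $s_Y = 3\deg \varphi^*\OO(1)$. At an active node $p_i$, the subspace $\varphi(p_i)$ contains $\lambda_i$. So $\varphi$ is nonconstant if $j > r$, and its image spans $\PP^2$ if $r = 1$ and $j \geq 3$.

The canonical curve $Y$ has no $g^1_3$, since a divisor in such a series would span a line lying in all three quadrics. By Riemann--Roch, it has no $g^2_5$ either. Hence $\deg \varphi^*\OO(1)$ is at least $4$, respectively $6$, in these two situations.
\end{proof}

\begin{proposition}\label{prop:canonical}
If $g \geq 0$, $\rho(g,d) \geq 0$ and $\sigma(g,d) \geq -10$, then $\sigma(g+10,d+8) > 0$.
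\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:canonical} to a general BN-curve $X$ of type $(g,d)$, with $k = 6$. By Lemma~\ref{lem:ci}, the bundle $F_X$ of any pair contains $j$ general lines. For $j \geq 1$, Lemma~\ref{lem:count}(1) then gives $s_X \geq \min\{n-2, (3n-13)/2\}$, where $n = (3-r)j$. Rounding up and using \eqref{eq:crude}, we obtain the following lower bounds.
\[
\begin{array}{c|rrrrrrr|rrrrrrr}
 & \multicolumn{7}{c|}{r = 1} & \multicolumn{7}{c}{r = 2} \\
j & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
s_X & -10 & -3 & 0 & 3 & 6 & 8 & 10 & -10 & -5 & -3 & -2 & 0 & 1 & 3 \\
s_Y & 0 & 0 & 12 & 18 & 18 & 18 & 18 & 0 & 0 & 0 & 12 & 12 & 12 & 12 \\
12r - 6j & 12 & 6 & 0 & -6 & -12 & -18 & -24 & 24 & 18 & 12 & 6 & 0 & -6 & -12 \\ \hline
\Sigma & 2 & 3 & 12 & 15 & 12 & 8 & 4 & 14 & 13 & 9 & 16 & 12 & 7 & 3
\end{array}
\]
The last row is positive, so Proposition~\ref{prop:gluing} applies.
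\end{proof}

The hypothesis is weak enough to admit the unstable types.

\begin{lemma}\label{lem:weak}
Each of the five exceptional types has $\sigma(g,d) \geq -10$.
\end{lemma}

\begin{proof}
By \S\ref{sec:exceptions}, only $(6,9)$ and $(7,10)$ remain. Let $X$ be a smooth complete intersection of three quadrics. It has no trisecant lines, and $s_X \geq 0$ for all $F_X$.

For $(6,9)$, attach a secant line $Y$. Then $s_Y \geq 0$, so $\Sigma \geq 4r - 12 \geq -8$.

For $(7,10)$, attach a general conic $Y$ through three points of a transverse hyperplane section of $X$. If $F_Y = P$, then $j = 0$ and $\Sigma \geq 2$. Otherwise \eqref{eq:conic} gives $s_Y + 6r \geq 8$, so $\Sigma \geq 8 - 18 = -10$.
\end{proof}

\subsection{The Reduction}

\begin{proposition}\label{prop:reduction}
Theorem~\ref{thm:main} holds provided that $\sigma(g,d) > 0$ for the eight types
\[ (3,8),\ (4,8),\ (5,9),\ (6,10),\ (7,11),\ (8,11),\ (8,12),\ (9,12). \]
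\end{proposition}

\begin{proof}
The exceptional types were treated in \S\ref{sec:exceptions}. Let $(g,d)$ be any other type with $g \geq 2$, and use induction on $g$.

Suppose $\rho(g,d) \geq 6$, so that $\rho(g-1,d-2) = \rho(g,d) - 6 \geq 0$. Proposition~\ref{prop:conic} requires a suitable curve of type $(g-1,d-2)$. One is supplied by Lemma~\ref{lem:genus1} in genus $1$, by \eqref{eq:37} for the type $(3,7)$, and by induction for nonexceptional types. The other four exceptions leave $(g,d) = (3,8)$, $(6,10)$, $(7,11)$ and $(8,12)$.

Suppose $\rho(g,d) \leq 5$ and $g \geq 10$. The type $(g-10,d-8)$ has the same value of $\rho$. It is therefore $(0,4)$, $(0,5)$, $(1,5)$, or a type of genus at least $2$. In every case it has $\sigma \geq -10$, by Lemma~\ref{lem:genus0}, Lemma~\ref{lem:genus1}, Lemma~\ref{lem:weak} or induction. So Proposition~\ref{prop:canonical} applies.

Finally, the nonexceptional types with $\rho(g,d) \leq 5$ and $2 \leq g \leq 9$ are $(4,8)$, $(5,9)$, $(8,11)$ and $(9,12)$.
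\end{proof}

\section{Curves in Hyperplanes}\label{sec:hyperplane}

\begin{lemma}\label{lem:hyperplane}
Let $Z$ be a twisted cubic or an elliptic quartic in a hyperplane $H \subset \PP^4$, and put $\delta = 2$ or $\delta = 4$ respectively. Every subbundle $F \subset N_Z$ of rank $r$ has $s(F) \geq -r\delta$. If $F \not\subset N_{Z/H}$, then $s(F) \geq (3-r)\delta$.
\end{lemma}

\begin{proof}
Write $e = \deg Z$. The bundle $N_{Z/H}$ is $\OO_{\PP^1}(5)^{\oplus 2}$ or $\OO_Z(2)^{\oplus 2}$, so it is semistable of slope $e + \delta$. The quotient $N_Z/N_{Z/H} \cong \OO_Z(1)$ has degree $e$. Hence $\deg F \leq re + r\delta$ if $F \subset N_{Z/H}$, and $\deg F \leq re + (r-1)\delta$ otherwise. Now use $\deg N_Z = 3e + 2\delta$.
\end{proof}

Let $X$ be a smooth nondegenerate flexible curve. Let $\Gamma \subset X$ consist of $k \leq 4$ independent points in a hyperplane $H$ that is transverse to $X$ along $\Gamma$. Let $Y \subset H$ be a general elliptic quartic through $\Gamma$. Since $T_pH \cong N_X|_p$ for $p \in \Gamma$, Lemma~\ref{lem:ci} shows that $X \cup Y$ is admissible, and that the directions of $Y$ are general lines in the fibers of $N_X$. If some node is active, then $F_Y \not\subset N_{Y/H}$. Thus Lemma~\ref{lem:hyperplane} and \eqref{eq:crude} give
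\begin{equation}\label{eq:quartic}
\Sigma \geq \begin{cases} s_X + 2r(k-2) & \text{if } j = 0, \\ s_X + 2r(k-2) + 12 - 6j & \text{if } j \geq 1. \end{cases}
\end{equation}

\begin{proposition}\label{prop:quartic}
If $g \geq 1$, $\rho(g,d) \geq 0$ and $\sigma(g,d) \geq 0$, then $\sigma(g+4,d+4) \geq 0$.
\end{proposition}

\begin{proof}
Attach an elliptic quartic at four general points of a general BN-curve $X$ of type $(g,d)$. By \eqref{eq:quartic}, we have $\Sigma > 0$ for $j \leq 2$. For $j \geq 3$, Lemma~\ref{lem:count}(2) gives $s_X \geq (3-r)j$, and so $\Sigma \geq (3+r)(4-j) \geq 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

It remains to treat the eight types of Proposition~\ref{prop:reduction}. In each lemma below, we exhibit an admissible union on which every pair has $\Sigma > 0$.

\begin{lemma}\label{lem:38}
We have $\sigma(3,8) > 0$ and $\sigma(8,11) > 0$.
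\end{lemma}

\begin{proof}
For $(3,8)$, attach an elliptic quartic to a rational normal quartic $X$ at three points of a transverse hyperplane section. Since $N_X$ is semistable, \eqref{eq:quartic} gives $\Sigma > 0$ for $j \leq 2$. For $j = 3$, Lemma~\ref{lem:count}(1) gives $s_X \geq 7 - 3r$. But $\deg N_X = 18$, so $s_X$ is divisible by $3$. Hence $s_X \geq 9 - 3r$ and $\Sigma \geq 3 - r > 0$.

For $(8,11)$, take the union of a twisted cubic $X$ and a canonical curve $Y$ from Lemma~\ref{lem:canonical}, with $k = 4$. That lemma gives $s_Y - 6j \geq -6r$ for all $j \leq 4$. By Lemma~\ref{lem:ci}, the curve $Y$ is transverse to the hyperplane $\langle X \rangle$ at the nodes. Now apply Lemma~\ref{lem:hyperplane} to $X$. If $j = 0$, then $\Sigma \geq -2r + 8r > 0$. If $j \geq 1$, then $\Sigma \geq 2(3-r) + 8r - 6r > 0$.
\end{proof}

\begin{lemma}\label{lem:48}
We have $\sigma(4,8) > 0$.
\end{lemma}

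\begin{proof}
Let $X$ be the curve of \S\ref{sec:37}. Write $L_i = \OO_X(2)(-z_i)$, and let $U$ be the span of $Q_1, Q_2, Q_3$. Since $X$ is not hyperelliptic, linearly equivalent effective divisors of degree $2$ are equal.

Let $Y$ be the line through general points $p, q \in X$. It does not lie on all the $Q_i$, so $X \cup Y$ is admissible with $k = 2$. Both $s_X$ and $s_Y$ are nonnegative multiples of $3$. The subbundles with $s_X = 0$ are the partial sums of the $L_i$, and the directions of $Y$ at $p$ and $q$ lie in none of them. The subbundles with $s_Y = 0$ are the normal bundles of $Y$ in planes and hyperplanes.

Suppose $r = 1$. If $j = 0$, then $\Sigma \geq 4$. If $j \geq 1$, then $F_X$ maps nontrivially to each $L_i$, and $\deg F_X \leq 12$. In case of equality, we would have $F_X \cong L_i(-y_i)$ for points $y_i$. The three divisors $z_i + y_i$ would then coincide, which is absurd. So $s_X \geq 6$, and $\Sigma \geq 4$ for $j = 1$. For $j = 2$ we also have $s_Y \geq 3$, because $T_pX$ and $T_qX$ are skew. Hence $\Sigma \geq 6 + 3 + 4 - 12 > 0$.

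Suppose $r = 2$ and $\Sigma = s_X + s_Y + 8 - 3(w_p + w_q) \leq 0$. Then $j = 2$, so $s_X \geq 3$. This forces $w_p = w_q = 2$, $s_X = 3$ and $s_Y = 0$. Consequently
\[ \Pi_X(p) = \Pi_X(q) = \langle T_pX, T_qX \rangle. \]
The quotient $N_X/F_X$ has degree $14$, so at least two of the $L_i$ map to it nontrivially. Say it is isomorphic to $L_1(y_1)$ and to $L_2(y_2)$. Then $y_1 + z_2 = y_2 + z_1$, so $y_1 = z_1$ and $N_X/F_X \cong \OO_X(2)$. By \eqref{eq:37}, we have $\Hom(N_X, \OO_X(2)) = U$. Thus some quadric in $U$ has tangent hyperplane $\langle T_pX, T_qX \rangle$ at both $p$ and $q$.

We show that this fails for general $p$ and $q$. Suppose not, fix a general $q$, and let $p$ vary. Since $Q \mapsto dQ|_q$ is injective on $U$, the quadric is determined by $p$. These quadrics form a line subbundle $M \subset U \otimes \OO_X$. Taking differentials at $q$ and at the moving point $p$ gives two maps
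\[ M \to H^0(\OO_{\PP^4}(1)) \otimes \OO_X \qquad \text{and} \qquad M(-1) \to H^0(\OO_{\PP^4}(1)) \otimes \OO_X, \]
with the same image at the generic point. The first vanishes nowhere, so the second vanishes on a divisor of degree $7$. But the second is the composite
\[ M(-1) \subset U \otimes \OO_X(-1) \to N_X^\vee(1) \subset H^0(\OO_{\PP^4}(1)) \otimes \OO_X. \]
The two inclusions are subbundles, and by \eqref{eq:37} the middle map is injective with cokernel of length $3$. So the divisor has degree at most $3$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:four}
We have $\sigma(g,d) > 0$ for $(g,d) = (5,9)$, $(7,11)$, $(8,12)$ and $(9,12)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:quartic} to the types $(1,5)$, $(3,7)$, $(4,8)$ and $(5,8)$. The resulting semistable bundles have degrees $53$, $67$, $74$ and $76$. None of these is divisible by $3$.
\end{proof}

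\begin{lemma}\label{lem:610}
We have $\sigma(6,10) > 0$.
\end{lemma}

\begin{proof}
Let $X$ be a general BN-curve of type $(2,6)$, lying on the scroll $S$ of \S\ref{sec:26}. A general hyperplane $H$ meets $S$ transversely in a twisted cubic $R$. Let $\Gamma$ consist of four of the six points of $X \cap H \subset R$, and attach a general elliptic quartic $Y \subset H$ along $\Gamma$. The quadrics in $H$ through $\Gamma$ form a space of dimension $6$, and those containing $R$ form a subspace of dimension $3$. A general pencil misses this subspace, so no quadric in $H$ contains both $Y$ and $R$.

Suppose $F_X = N_{X/S}$. This bundle contains none of the general directions of $Y$, so $j = 0$ and $\Sigma = s_Y + 4 - 3\sum w_p$. This is positive unless $s_Y = -4$. In that case $F_Y = N_{Y/Q}$ for a quadric $Q \subset H$ containing $Y$. Since $Q \cdot R = 6$, there is a point $p \in \Gamma$ at which $Q$ is not tangent to $R$. There $T_pS \cap T_pQ = 0$, so $w_p = -1$ and $\Sigma > 0$.

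For every other $F_X$ we have $s_X \geq -2$, so \eqref{eq:quartic} gives $\Sigma > 0$ when $j \leq 2$. For $j \in \{3,4\}$, we claim that
\begin{equation}\label{eq:610}
s_X \geq 3j + 3 - 4r.
\end{equation}
By \eqref{eq:quartic}, this yields $\Sigma \geq 15 - 3j > 0$.

First let $r = 1$, or let $r = 2$ and $F_X \supset N_{X/S}$. The image of $F_X$ spans a line subbundle $A$ of $N_S|_X$, which has rank $2$ and degree $20$. Since $A$ contains $j$ general lines, it moves in a family of dimension at least $j$, as in the proof of Lemma~\ref{lem:count}. So the line bundle $A^\vee \otimes (N_S|_X/A)$ has at least $j \geq 3$ sections. In genus $2$ this forces $20 - 2\deg A \geq j+1$, and hence $\deg A \leq 11 - j$. Thus $\deg F_X \leq 12(r-1) + 11 - j$, which is \eqref{eq:610}.

Now let $r = 2$ and $F_X \not\supset N_{X/S}$. Then $N_{X/S} \cong \OO_X(2)$ maps nontrivially to $N_X/F_X$. So either $s_X \geq 7$, or $s_X = 4$ and $N_X/F_X \cong \OO_X(2)$. By \eqref{eq:26},
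\[ \dim \Hom(N_X, \OO_X(2)) \leq h^0(\OO_X) + h^0(K_X) + h^0(K_X^{-2}(1)) = 4. \]
The subbundles of the second kind therefore move in dimension at most $3$, and none contains four general lines. This proves \eqref{eq:610}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas~\ref{lem:38}, \ref{lem:48} and \ref{lem:610} and Corollary~\ref{cor:four} cover the eight types required by Proposition~\ref{prop:reduction}.
\end{proof}

\end{document}
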